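# Exact Index Identities for Aharony Dualities with Adjoint Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the equality of superconformal indices for the dualities of 3d $\mathcal N=2$ $U(N)$, $O(N)$ and $Sp(2N)$ gauge theories with an adjoint proposed by Kim and Park. The proof holds for arbitrary rank, number of flavors and degree of the superpotential. It keeps all flavor fugacities and, for orthogonal groups, both $\mathbb Z_2$ fugacities. By analytic continuation it also covers the ranks whose series expansion diverges. All three identities follow from one lens space identity, which also gives the index identities of the 4d Leigh–Strassler dualities.

## 1 Introduction

Localization turns an infrared duality into an identity between explicit integrals. For gauge theories with only fundamental matter many of these identities are theorems. Much less is known when there is a two-index tensor with a polynomial superpotential.

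Kim and Park [1] extended Aharony duality [2] to unitary, orthogonal and symplectic groups with one adjoint. They compared the first terms of the superconformal indices for small ranks, and found that for some ranks the expansion diverges. The unitary duality was later obtained from four dimensions [3] and tested through the factorized index [4]. It was then derived from dualities without tensors, at the level of the $S^3_b$ partition function, by Benvenuti, Comi, Pasquetti and Sacchi [5] and, for $N_c\equiv\pm1$ mod $n$, by Hwang and Kim [6]. Monopole deformations are treated in [7]. In four dimensions, [5] derives Intriligator's duality for $Sp(2N)$ with an antisymmetric tensor [8], and [9] proves special cases of the $SU(N)$ adjoint identity. To our knowledge, no exact identity for general rank has been established for the orthogonal and symplectic dualities of [1].

In this paper we prove the index identities for all three families (Theorems 3, 4 and 5). The orthogonal and symplectic identities are the main new results. The orthogonal one is refined by the magnetic and charge conjugation symmetries, so it also determines how the global forms of the gauge group are paired. Our statements concern the index, which does not detect the additional superpotential terms discussed in [1].

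The only nontrivial result we assume is the lens space version [10] of Rains's transformation [11]. Several ideas come from earlier work. Trading a tensor for a linear quiver and dualizing the nodes in turn is the strategy of [5, 6]. The duplication formula was used to pass from symplectic to orthogonal groups in [12, 13, 14], and to reach confining adjoint theories in [15]. The reduction of the lens index to the 3d index is due to [16], and our passage from $Sp(2N)$ to $U(N)$ imitates the real mass flow of [17].

The new ingredient is an identity for $Sp(2N)$ with an antisymmetric tensor and two kinds of flavors, the second kind having a cubic coupling to the tensor. Flavors of the second kind are unchanged by the duality. They can therefore convert the antisymmetric tensor into an adjoint on both sides at once, with no singular limit. We prove the identity with explicit contours, since the unit circle is not available in the intermediate steps.

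Section 2 reviews the index, states the lens space identity and reduces it to three dimensions. Sections 3, 4 and 5 treat $U(N)$, $O(N)$ and $Sp(2N)$. Appendix A proves the lens space identity, and appendix B gives its 4d consequences.

## 2 3d superconformal index

The index $\mathrm{Tr}\,(-1)^F x^{\epsilon+j_3}\prod y_j^{F_j}$ is a sum over fluxes $m_i$ of integrals over holonomies $z_i$ [18]. We take $0<x<1$. A chiral field of R-charge $R$ and flavor weight $y$ has fugacity $b=x^Ry$. Define

$$g(z,m)=\frac{(x^{|m|+2}/z;x^2)_\infty}{(x^{|m|}z;x^2)_\infty},\qquad g(z)=g(z,0),\qquad \phi_b(z,m)=\Big(\frac xb\Big)^{|m|}g(bz,m)\,g(b/z,m).\tag{2.1}$$

A neutral chiral contributes $g(b)$, a pair of opposite weights contributes $\phi_b$, and a pair of opposite roots of the vector multiplet contributes $1/\phi_1$. The products give

$$g(z)g(x^2/z)=1,\qquad \phi_b\,\phi_{x^2/b}=1,\qquad \phi_{x}=1,\qquad \phi_{-x}=(-1)^m,\tag{2.2}$$

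$$g(z^2)=\prod_{\eta=\pm1,\pm x}g(\eta z),\qquad \phi_{b^2}(z^2,2m)=\prod_{\eta=\pm1,\pm x}\phi_{\eta b}(z,m).\tag{2.3}$$

For a superpotential $\mathrm{Tr}X^{k+1}$ with $k\ge1$ we set

$$t=x^{2/(k+1)},\qquad s=t^{1/2},$$

so that $X$ has fugacity $t$ and $x=s^{k+1}$. A list or a sign $\pm$ in the argument of $g$, or of $\Gamma$ below, means the product over all entries and signs. The symbol $\oint$ includes the measure $\prod_i dz_i/2\pi iz_i$.

### 2.1 Contours

A *contour* is a smooth curve $|z|=e^{\rho(\arg z)}$ with $\rho$ odd and $2\pi$-periodic. It is invariant under $z\to1/z$ and passes through $\pm1$. All the $z_i$ of one gauge group run over the same contour, which must enclose the fugacities of the fundamentals.

The poles of $g(z,m)$ lie on $[1,\infty)$, so such a contour separates the poles of $g(b/z,m)$ from those of $g(bz,m)$. The poles of the tensor are never met, because $z_i^{\pm1}z_j^{\pm1}$ is positive only when it equals $1$. If all fugacities have modulus less than one, the unit circle is allowed and we have the usual index. Otherwise we have the analytic continuation of each flux sector.

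A contour exists exactly when no square or product of two fundamental fugacities lies in $[1,\infty)$. **Every identity below is asserted for the fugacities at which both sides have contours.** We call fugacities *generic* if the angles $\pm\arg b$ are all distinct. An identity proved for generic fugacities extends to the rest by continuity.

### 2.2 A lens space identity

Fix an integer $\ell\ge1$ and $0<p,q<1$ with $pq=x^2$. In lens space formulas each variable is a pair $(z,m)\in\mathbb C^\times\times\mathbb Z$, abbreviated to $z$. Fluxes add when pairs are multiplied, positive constants have zero flux, and contour conditions refer to the complex component. We use the normalization of [19],

$$\Gamma(z,m)=\Big(-\frac zx\Big)^{\frac{m(m-1)}2}\Big(\frac pq\Big)^{\frac{m(m-1)(2m-1)}{12}}\Gamma_e(zp^m;p^\ell,pq)\,\Gamma_e(zq^{\ell-m};q^\ell,pq),\tag{2.4}$$

where $\Gamma_e(z;p,q)=\prod_{i,j\ge0}(1-p^{i+1}q^{j+1}/z)/(1-p^iq^jz)$. The poles of $\Gamma$ lie on $[1,\infty)$. It satisfies $\Gamma(z)\Gamma(x^2/z)=1$ and $\Gamma(x)=1$. For a list $z$ of length $N$ and $x^2<\tau<1$, put

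$$\int d\mu_N(z)=\frac{(p^\ell;p^\ell)_\infty^N(q^\ell;q^\ell)_\infty^N}{2^NN!}\sum_{-\ell/2<m_i\le\ell/2}\oint\frac1{\prod_i\Gamma(z_i^{\pm2})\prod_{i<j}\Gamma(z_i^\pm z_j^\pm)},$$

$$\Delta_\tau(z)=\Gamma(\tau)^N\prod_{i<j}\Gamma(\tau z_i^\pm z_j^\pm),\qquad S^\tau_N(a;h)=\int d\mu_N(z)\,\Delta_\tau(z)\,\Gamma(az^\pm)\,\Gamma(x\tau^{-1/2}h^\pm z^\pm).$$

This is the $S^1\times S^3/\mathbb Z_\ell$ index of $Sp(2N)$ with an antisymmetric tensor $X$ and fundamentals of fugacities $a$. Each entry of $h$ adds two more fundamentals with a cubic coupling to $X$.

**Theorem 1.** *Let $f,H,N,N'\ge0$ with $N+N'=kf+H$. Let $h$ have $H$ entries, and let $a$ have $2f+4$ entries with $\prod a=t^{N'-N+f+2}=x^{2f}t^{H-2N+2}$. Then*

$$S^t_N(a;h)=\Gamma(s^kah^\pm)\prod_{j=0}^{k-1}\prod_{c<d}\Gamma(t^ja_ca_d)\;S^t_{N'}(t/a;h).\tag{2.5}$$

The case $\ell=1$, $H=0$ is the identity derived in [5]. The proof is in appendix A.

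### 2.3 Reduction to three dimensions

Set $p=q=x$ and $e(m)=|m|(|m|-1)/2$. For $|m|\le\ell$,

$$\Gamma(z,m)=(-z/x)^{e(m)}P(z,m),\qquad P(z,m)=\prod_{j\in\mathbb Z}g(z,m+j\ell).$$

For $m\geq0$ this is a rearrangement of (2.4), and for $m<0$ it follows by reflection. Two factors with opposite flux therefore combine as

$$\Gamma(z,m)\Gamma(z',-m)=(zz'/x^2)^{e(m)}P(z,m)P(z',m).\tag{2.6}$$

As $\ell\to\infty$, $P(z,m)$ tends to $g(z,m)$ for fixed $m$. It tends to $1$ if the distance from $m$ to $\ell\mathbb Z$ tends to infinity. Since $g(z,m)=1+O(x^{|m|})$, $P$ is bounded uniformly in $\ell$ and $m$ on compact subsets of $\mathbb C^\times\setminus[1,\infty)$. The vector factor $1/P(z^{\pm},m)=\prod_j(1-x^{|m+j\ell|}z^{\pm})$ is likewise bounded on compact subsets of $\mathbb C^\times$. To apply dominated convergence it is thus enough to bound the monomials in (2.6).

For a function $\psi(z,m)$ write

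$$\langle\psi\rangle_N=\frac{g(t)^N}{2^NN!}\sum_{m\in\mathbb Z^N}\oint\prod_{i<j}\prod_\pm\frac{\phi_t}{\phi_1}(z_iz_j^{\pm1},m_i\pm m_j)\prod_i\frac{\psi(z_i,m_i)}{\phi_1(z_i^2,2m_i)},$$

and let $Z_N(a;h)=\big\langle\prod_c\phi_{a_c}\prod_d\phi_{s^kh_d}\phi_{s^k/h_d}\big\rangle_N$.

**Theorem 2.** *Let $a$ have $2F\ge2$ entries and $h$ have $H$ entries. Let $N,N'\ge0$ with $N+N'=k(F-1)+H$. Put $v=x^{2F-2}t^{H-2N+2}/\prod a$ and assume $t^2<|v|<1$. Then both flux sums converge absolutely and*

$$Z_N(a;h)=g(s^kah^\pm)\prod_{j=0}^{k-1}\Big[g(t^jv)\prod_{c<d}g(t^ja_ca_d)\Big]Z_{N'}(t/a;h).\tag{2.7}$$

*Proof.* Take $\ell$ even and $f=F-1$ in Theorem 1. Give $a$ and $h$ zero flux. Add two fundamentals $(u_1,\ell/2)$ and $(u_2,-\ell/2)$ with $u_1u_2=v$ and $\arg u_1$ generic. Both sides then have contours independent of $\ell$.

Put $\omega=2e(\ell/2)$. By (2.6), each variable $(z_i,m_i)$ carries these monomials:

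- $(b/x)^{m_i^2-|m_i|}$ from each fundamental $b$ of zero flux;
- $(v/x^2)^{m_i^2+\omega}$ from $u_1$ and $u_2$;
- $x^{4m_i^2-2|m_i|}$ from the long roots.

Each $\mu=m_i\pm m_j$ with $i<j$ also gives $t^{\mu^2-|\mu|}$. The quantity raised to the power $m_i^2$ is $v\,x^{2-2F}t^{2N-2-H}\prod a=1$. What remains is $(v/x^2)^{N\omega}$ times the zero-point factor of $Z_N$,

$$\prod_i(vt^{2N-2})^{|m_i|}\prod_{i<j}t^{-|m_i+m_j|-|m_i-m_j|}.$$

Its modulus is at most $|v|^{\sum|m_i|}$, which is summable. Hence $(v/x^2)^{-N\omega}S_N^t\to Z_N$. The same holds on the magnetic side with $N\to N'$ and $v\to t^2/v$.

The singlets of zero flux tend to the prefactor of (2.7). Those of flux $\pm\ell/2$ give factors $P\to1$ and the monomial

$$\Big[\big(v^Ft^{-2F}{\textstyle\prod a}\big)^k(v/t)^H\Big]^\omega=\Big[(v/t)^{N+N'}t^{k(N'-N)}\Big]^\omega=\frac{(v/x^2)^{N\omega}}{\big(t^2/(vx^2)\big)^{N'\omega}},$$

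where we used $v\prod a=t^{N'-N+F+1}$. The $\ell$-dependent monomials cancel, and $\ell\to\infty$ gives (2.7). ∎

We will arrange the entries of $h$ in strings. The *string* $(b,L)$ consists of the $L$ entries with $s^kh=b,tb,\dots,t^{L-1}b$. By (2.2) its contribution to either integrand telescopes to

$$\phi_b\,\phi_{x^2t^{-L}/b}.\tag{2.8}$$

Its contribution to the prefactor is

$$\prod_{i=0}^{L-1}g(t^iab)\,g(t^{k-i}a/b).\tag{2.9}$$

## 3 $U(N)$ with an adjoint

Here $k=n$. The dual pair of [1] is as follows.

- **Electric theory:** $U(N_c)$ with $N_f\ge1$ flavors $Q,\tilde Q$ of fugacities $a,b$, an adjoint $X$, and $W=\mathrm{Tr}X^{n+1}$.
- **Magnetic theory:** $U(N_c')$ with $N_c'=nN_f-N_c$, flavors of fugacities $t/a,t/b$, and an adjoint $Y$. There are singlets $M_j$ and $v_{j,\pm}$ for $0\le j<n$. The superpotential contains $\mathrm{Tr}Y^{n+1}$ and couples the singlets to the dressed mesons and monopoles.

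Let $A=\prod_c(a_cb_c/x^2)$ and let $\xi$ be the topological fugacity. The bare monopoles of $U(N)$ have fugacities $v_\pm=\xi^{\pm1}A^{-1/2}t^{1-N}$. The index is

$$I^U_N(a,b;v_+,v_-)=\frac{g(t)^N}{N!}\sum_{m\in\mathbb Z^N}\oint\prod_{i<j}\frac{\phi_t}{\phi_1}\Big(\frac{z_i}{z_j},m_i-m_j\Big)\prod_i(v_{{\rm sgn}\,m_i}t^{N-1})^{|m_i|}g(az_i,m_i)\,g(b/z_i,m_i).$$

**Theorem 3.** *If $N_c,N_c'\ge0$ and $t^2<|v_\pm|<1$, then*

$$I^U_{N_c}(a,b;v_+,v_-)=\prod_{j=0}^{n-1}g(t^jv_+)\,g(t^jv_-)\,g(t^jab)\;\,I^U_{N_c'}\Big(\frac ta,\frac tb;\frac{t^2}{v_-},\frac{t^2}{v_+}\Big).\tag{3.1}$$

### 3.1 The index computation

Write $N=N_c$ and $N'=N_c'$. Apply Theorem 1 with $\ell=4M$, $H=0$, $f=N_f$ and the fundamentals

$$(a_c,-M),\quad(b_c,M),\quad(u_1,0),\quad(u_2,0),\quad(u_3,2M),\quad(u_4,-2M).$$

Here $u_1u_2=v_-$, $u_3u_4=v_+$, and $u_1,u_3$ have generic arguments. The balancing condition is $Av_+v_-t^{2N-2}=1$, which holds.

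The summand is invariant under $(z_i,m_i)\to(1/z_i,-m_i)$. We may therefore drop the factor $2^{-N}$ and sum over $0\le m_i\le2M$, with weight $1/2$ at the endpoints. By (2.6) the monomial is

$$\prod_iA^{e(m_i-M)+e(m_i+M)}\Big(\frac{v_-}{x^2}\Big)^{2e(m_i)}\Big(\frac{v_+}{x^2}\Big)^{e(2M+m_i)+e(2M-m_i)}x^{2e(2m_i)}\prod_{i<j}t^{2e(m_i-m_j)+2e(m_i+m_j)}.$$

The terms in $m_i^2$ cancel by balancing. With $m_i=M+\mu_i$ and $w_\pm=v_\pm/t$, the rest is

$$K\prod_i(v_{{\rm sgn}\,\mu_i}t^{N-1})^{|\mu_i|}\prod_{i<j}t^{-|\mu_i-\mu_j|},\qquad K=\Omega^Nt^{-(2M^2-M)N(N+2k)},\quad\Omega=w_-^{-M^2}w_+^{3M^2-M}.$$

The factor multiplying $K$ has modulus at most $\max(|v_+|,|v_-|)^{\sum|\mu_i|}$. At fixed $\mu$, every $P$ tends to $1$ except those of flux $0$, $\pm\mu_i$ or $\pm(\mu_i-\mu_j)$. Hence $S_N^t/K\to I^U_N(a,b;v_+,v_-)$.

On the magnetic side the constant $K'$ is obtained by $N\to N'$ and $\Omega\to1/\Omega$. The limit is $I^U_{N'}(t/b,t/a;t^2/v_+,t^2/v_-)$, which becomes the index in (3.1) under $(z,\mu)\to(1/z,-\mu)$.

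The singlets of zero flux give the prefactor of (3.1). The others are of the types $(aa,bb)$, $(au_{1,2},bu_{1,2})$, $(au_{3,4},bu_{3,4})$ and $u_{1,2}u_{3,4}$. Put $\alpha=\prod_c(a_cb_c/t)=t^{N'-N}/(w_+w_-)$. In the order listed, these singlets give factors $P\to1$ times

$$\Big[\alpha^{(N_f-1)e(2M)}\,(\alpha w_-^{N_f})^{2e(M)}\,(\alpha w_+^{N_f})^{e(M)+e(3M)}\,(w_+w_-)^{2e(2M)}\Big]^k=\Omega^{kN_f}\,t^{k(N_f+2)(N'-N)(2M^2-M)}.$$

This equals $K/K'$ because $N+N'=kN_f$. Letting $M\to\infty$ proves (3.1). ∎

### 3.2 Negative R-charge

Let $r$ be the R-charge of $Q$. For $|\xi|=1$ the hypothesis of Theorem 3 says $0<R(v_{0,\pm})<2R(X)$. This can be met for any ranks by a choice of $r$. Unit circles are allowed on both sides when also $0<r<R(X)$. The two conditions are compatible exactly when $|N_c-N_c'|<N_f+2$, which is the range found in [1].

Outside this range one side has no ordinary expansion in $x$. Its flux sum still converges on the contours of section 2.1, and (3.1) holds.

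## 4 $O(N)$ with an adjoint

In this section and the next, $k=2n+1$, so that $x=t^{n+1}$.

- **Electric theory:** $O(N_c)$ with $N_f\ge1$ vectors of fugacities $a$, an adjoint $X$, and $W=\mathrm{Tr}X^{2n+2}$.
- **Magnetic theory:** $O(N_c')$ with $N_c'=(2n+1)N_f+2-N_c$, vectors of fugacities $t/a$, an adjoint $Y$, and singlets $M_j$, $v_j$ for $0\le j\le2n$. The meson $M_j$ is symmetric for even $j$ and antisymmetric for odd $j$. The superpotential has the same form as in section 3.

We refine the $SO(N_c)$ index by fugacities $\zeta=\pm1$ for the magnetic symmetry and $\chi=\pm1$ for charge conjugation [20, 21]. A holonomy of determinant $\chi$ has eigenvalues $z_1^{\pm1},\dots,z_N^{\pm1}$ and a set $E\subset\{1,-1\}$ of fixed eigenvalues. Here $N_c=2N+|E|$, and $-1\in E$ exactly when $\chi=-1$. The index is

$$I^O_{N_c}(a;\zeta,\chi)=\nu_E\prod_{\varepsilon\in E}g(\varepsilon a)\;\Big\langle\zeta^m\,\phi_1(z^2,2m)\prod_c\phi_{a_c}\prod_{\varepsilon\in E}\frac{\phi_{\varepsilon t}}{\phi_\varepsilon}\Big\rangle_N,\tag{4.1}$$

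with $\nu_E=2,\,1,\,g(-t)$ for $|E|=0,1,2$. The factor $2$ corrects the order of the Weyl group. The factor $g(-t)$ is the component of $X$ along the two fixed eigenvectors.

**Theorem 4.** *Let $N_c,N_c'\ge1$ and $v=x^{N_f}t^{2-N_c}/\prod a$, with $t^2<|v|<1$. For all $\zeta,\chi=\pm1$,*

$$I^O_{N_c}(a;\zeta,\chi)=\prod_{j=0}^{2n}\Big[g(\zeta t^jv)\prod_{c<d}g(t^ja_ca_d)\Big]\prod_{i=0}^n\prod_cg(t^{2i}a_c^2)\;\,I^O_{N_c'}(t/a;\zeta,\zeta\chi).\tag{4.2}$$

Averaging over $\chi$ at $\zeta=1$ gives the identity conjectured in [1]. The map $\chi\to\zeta\chi$ is the one found without an adjoint in [21]. In the terminology of that paper, the indices match for $SO\leftrightarrow SO$, $O_+\leftrightarrow O_+$ and $Spin\leftrightarrow O_-$, for every $n$.

### 4.1 The index computation

Let $\delta_\varepsilon=1$ if $\varepsilon\in E$, and $\delta_\varepsilon=0$ otherwise. By (2.2) and (2.3), the function averaged in (4.1) is

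$$(-\zeta)^m\,\phi_{t^{\delta_+}}\,\phi_{-t^{\delta_-}}\prod_c\phi_{a_c}.\tag{4.3}$$

Theorem 2 can produce the factor $\phi_{\varepsilon t^{\delta_\varepsilon}}$ in two ways.

1. Append $\varepsilon t^{\delta_\varepsilon}$ to the list $a$. On the magnetic side it becomes $\varepsilon t^{\delta'_\varepsilon}$ with $\delta'_\varepsilon=1-\delta_\varepsilon$.
2. Use the string $(\varepsilon t^{\delta_\varepsilon},\,n+1-\delta_\varepsilon)$. By (2.8) it gives $\varepsilon^m\phi_{\varepsilon t^{\delta_\varepsilon}}$ on both sides, so $\delta'_\varepsilon=\delta_\varepsilon$.

Let $\Lambda$ be the set of signs treated in the first way. We put $-1$ in $\Lambda$ exactly when $\zeta=-1$, which reproduces the sign in (4.3). We then include or exclude $+1$ so that $2F=N_f+|\Lambda|$ is even. The magnetic integrand is again of the form (4.3). Its set $E'$ is the symmetric difference of $E$ and $\Lambda$, so $\chi'=\zeta\chi$.

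*Ranks.* We have $2H=(2-|\Lambda|)(k+1)+|\Lambda|-|E|-|E'|$. The relation $N+N'=k(F-1)+H$ becomes

$$(2N+|E|)+(2N'+|E'|)=kN_f+2.$$

Thus $2N'+|E'|=N_c'$, and $N'\ge0$ because $N_c'\ge1$. Also $t^H=x^{2-|\Lambda|}t^{-|E\setminus\Lambda|}$, and the appended fugacities have product $\zeta t^{|E\cap\Lambda|}$. The monopole fugacity in Theorem 2 is therefore $\zeta v$.

*Contours.* A fugacity $\varepsilon=\pm1$ lies on the contour. Wherever one occurs, on either side, we replace it by $\lambda\varepsilon$ and let $\lambda\uparrow1$. All other added fugacities lie in $(-1,1)$, which every contour encloses. The only poles that approach the contour come from $1/[(1-\lambda\varepsilon z_i)(1-\lambda\varepsilon/z_i)]$ at $m_i=0$. In that sector the measure contains $(1-z_i^2)(1-z_i^{-2})$. The product is bounded uniformly in $\lambda$, since the contour crosses the real axis transversally. The limit may thus be taken under the sum and the integral.

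*Mesons.* Take $a$ generic. By (2.7) and (2.9), in either treatment the sign $\varepsilon$ and the list $a$ give the singlets

$$\prod_{i=\delta_\varepsilon}^{k-\delta'_\varepsilon}g(\varepsilon t^ia).\tag{4.4}$$

If $\delta_\varepsilon=1$, the electric index (4.1) supplies the missing factor $g(\varepsilon a)$. If $\delta'_\varepsilon=1$, completing the magnetic index supplies $1/g(\varepsilon t/a)=g(\varepsilon t^ka)$. The total is

$$\prod_{\varepsilon=\pm1}\prod_{i=0}^{2n+1}g(\varepsilon t^ia)=\prod_{i=0}^n\prod_cg(t^{2i}a_c^2),$$

by (2.3) and $x=t^{n+1}$. These are the diagonal entries of the symmetric mesons.

*Normalization.* If $\Lambda$ is empty, then $E'=E$ and there are no further singlets. Otherwise, (4.4) with $a$ replaced by an appended fugacity of the other sign gives the singlets formed from both signs,

$$\prod_{i=|E|}^{k+1-|E'|}g(-t^i).$$

We have $g(-t^i)g(-t^{k+1-i})=1$, $g(-x)=1$ and $g(-1)=\frac12$. The last of these gives $\nu_E=2\prod_{0\le i<|E|}g(-t^i)$. The displayed product therefore equals $\nu_{E'}/\nu_E$, which converts the electric normalization into the magnetic one. This proves (4.2). ∎

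As an illustration, take $n=N_f=1$, $N_c=2$ and $(\zeta,\chi)=(1,-1)$. The electric index is $g(-t)g(a)g(-a)$, and (4.2) evaluates the magnetic sum:

$$I_3^O(t/a;1,-1)=g(a)\,g(ta)\,g(t^2/a^2)\,g(-t^2/a)\,g(-t).$$

The five factors have the charges of the monopoles $\tilde v_0$ and $\tilde v_1$, the meson $qq$, the baryon $\epsilon\, qY$ and the baryon-monopole $\tilde v_0q$.

## 5 $Sp(2N)$ with an adjoint

- **Electric theory:** $Sp(2N_c)$ with $2N_f\ge2$ fundamentals of fugacities $a$, an adjoint $X$, and $W=\mathrm{Tr}X^{2n+2}$.
- **Magnetic theory:** $Sp(2N_c')$ with $N_c'=(2n+1)N_f-N_c-1$, fundamentals of fugacities $t/a$, an adjoint $Y$, and singlets $M_j$, $v_j$ for $0\le j\le2n$. Now $M_j$ is symmetric for odd $j$ and antisymmetric for even $j$.

The index is $I^{Sp}_N(a)=\big\langle\phi_t(z^2,2m)\prod_c\phi_{a_c}\big\rangle_N$.

**Theorem 5.** *Let $N_c,N_c'\ge0$ and $v=x^{2N_f}t^{-2N_c}/\prod a$, with $t^2<|v|<1$. Then*

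$$I^{Sp}_{N_c}(a)=\prod_{j=0}^{2n}\Big[g(t^jv)\prod_{c<d}g(t^ja_ca_d)\Big]\prod_{i=0}^{n-1}\prod_cg(t^{2i+1}a_c^2)\;\,I^{Sp}_{N_c'}(t/a).\tag{5.1}$$

### 5.1 The index computation

Apply Theorem 2 with $F=N_f$ and the two strings $(s,n)$ and $(-s,n)$. Their fugacities lie in $(-1,1)$. Since $H=2n$, we get $N+N'=kN_f-1$, and $v$ has the stated value. By (2.8) and (2.3), the strings contribute

$$\phi_s\,\phi_{xs}\,\phi_{-s}\,\phi_{-xs}=\phi_t(z^2,2m)$$

to both integrands. These are the weights by which the adjoint exceeds the antisymmetric tensor. Since $t^{k-i}/s=t^{n-1-i}xs$, the singlets (2.9) are

$$\prod_{i=0}^{n-1}\prod_{\eta=\pm1,\pm x}g(\eta t^isa)=\prod_{i=0}^{n-1}\prod_cg(t^{2i+1}a_c^2).$$

This proves (5.1). ∎

Unit circles can be used on both sides exactly when $N_c\ge nN_f$ and $N_c'\ge nN_f$. The inequalities printed in [1] are strict, but the convergent examples tabulated there include cases of equality.

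The case $(n,N_f,N_c)=(1,1,2)$ lies outside this range and is listed as divergent in [1]. For generic phases and $1<|a_1a_2|<1/x$, Theorem 5 gives

$$I^{Sp}_2(a)=g(ta_1^2)\,g(ta_2^2)\prod_{j=0}^2g(t^ja_1a_2)\,g\Big(\frac{t^j}{a_1a_2}\Big).$$

## A Proof of the lens space identity

### A.1 The basic transformation

We use Theorem 4.1 of Kels and Yamazaki [10], restated with general contours in section 3 of [14]. Let $c$ have $2N+2M+4$ entries with $\prod c=x^{2M+2}$, so that the fluxes sum to zero. Then

$$\int d\mu_N(z)\,\Gamma(cz^\pm)=\prod_{i<j}\Gamma(c_ic_j)\int d\mu_M(u)\,\Gamma\big(\tfrac xcu^\pm\big).\tag{A.1}$$

Those papers use a different exponential prefactor for $\Gamma$. The difference cancels in (A.1), as noted in section 3.2 of [10].

When $c$ contains $\sigma y^{\pm1}$ for a list $y$, the prefactor contains $\Delta_{\sigma^2}(y)$. We will repeatedly use

$$\Delta_\tau\Delta_{x^2/\tau}=1,\qquad\Gamma(xy^\pm z^\pm)=1,\qquad\Gamma(bz^\pm)\,\Gamma\big(\tfrac{x^2}bz^\pm\big)=1.$$

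In a multiple integral each list has its own contour. We require that the contour of $z$ enclose $b$ for each factor $\Gamma(bz^\pm)$. We also require $|\rho_y-\rho_z|<-\log\sigma$ for each factor $\Gamma(\sigma y^\pm z^\pm)$ with $0<\sigma<1$. The integrand is then continuous on a compact cycle, so the order of integration is arbitrary, and every inner integral has a correct contour. The mesons produced by a transformation inherit these conditions. Only the contour of the new list has to be checked.

### A.2 Four fundamentals

For $a=(a_0,a_1,a_2,a_3)$ and $d\in\mathbb Z$, let

$$B_d(a)=\prod_{l=0}^{d-1}\prod_{0\le i<j\le3}\Gamma(\tau^la_ia_j),$$

where $\prod_{l=0}^{d-1}$ means $1/\prod_{l=d}^{-1}$ for $d<0$. For $\ell=1$ the next lemma is van de Bult's transformation [22].

**Lemma 1.** *Let $x^2<\tau<1$, $\sigma=\tau^{1/2}$ and $\bar\sigma=x/\sigma$. Let $h$ have $N+M$ entries and let $a_0a_1a_2a_3=\tau^{2+M-N}$. If $B_{N-M}(a)$ is finite, then*

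$$S_N^\tau(a;h)=B_{N-M}(a)\,\Gamma(\bar\sigma ah^\pm)\,S^\tau_M(\tau/a;h).$$

*Proof.* We use induction on $N+M$, the case $N=M=0$ being trivial. Put $d=N-M$. Balancing gives $B_d(a)B_{-d}(\tau/a)=1$, so the statement is symmetric in its two sides and we may assume $N\ge1$.

Take the fugacities generic. Vary $\tau$ with their arguments fixed, rescaling $a_0$ to keep the balancing. Both sides are real analytic along this path, so we may also assume $\tau^N>x$.

Below, $i$ and $j$ run over $1,2,3$. Use for every list a single contour that passes through the entries of $h$ and encloses $a_0/\sigma$, $\tau/a_0$, $a_i$ and $\sigma/a_i$. Each fundamental fugacity below is one of these times a number in $(0,1]$, so all contour conditions hold.

Put $b=a_0\tau^{N-1}$. For $z$ of length $N$ and $M$ respectively, (A.1) with dual rank zero gives

$$\Delta_\tau(z)\Gamma(a_0z^\pm)=\Gamma(\tau^N)\,\Gamma(bz^\pm)\int d\mu_{N-1}(w)\,\Gamma(\sigma z^\pm w^\pm)\,\Gamma\big(\tfrac{x^2}{\sigma b}w^\pm\big)\,\Gamma\big(\tfrac{a_0}\sigma w^\pm\big),$$

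$$\Delta_\tau(z)\prod_i\Gamma\big(\tfrac\tau{a_i}z^\pm\big)=\frac{\prod_i\Gamma(ba_i)}{\prod_{i<j}\Gamma\big(\frac\tau{a_ia_j}\big)}\,\Gamma(bz^\pm)\int d\mu_M(w)\,\Gamma(\sigma z^\pm w^\pm)\,\Gamma\big(\tfrac{x^2}{\sigma b}w^\pm\big)\prod_i\Gamma\big(\tfrac\sigma{a_i}w^\pm\big).$$

Insert the first formula in $S_N^\tau(a;h)$ and the second in $S_M^\tau(\tau/a;h)$. The two $z$ integrals have parameters

$$(\sigma w^\pm,\bar\sigma h^\pm,b,a_1,a_2,a_3)\qquad\text{and}\qquad(\sigma w^\pm,\bar\sigma h^\pm,b,\tau/a_0).$$

Each list has product $x^{2(N+M)}$, so (A.1) applies with dual rank $N+M-1$. Its mesons supply $\Delta_\tau(w)$ and cancel $\Gamma\big(\frac{x^2}{\sigma b}w^\pm\big)$. Define $\hat a=(a_0/\sigma,\sigma a_1,\sigma a_2,\sigma a_3)$ and

$$\mathcal K[\psi]=\frac{\Gamma(\tau^N)\,\Gamma(\bar\sigma bh^\pm)}{\Delta_\tau(h)}\int d\mu_{N+M-1}(u)\,\Gamma(\sigma h^\pm u^\pm)\,\Gamma\big(\tfrac xbu^\pm\big)\,\psi(u).$$

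The results are

$$S_N^\tau(a;h)=\prod_{i<j}\Gamma(a_ia_j)\prod_i\Gamma(ba_i)\Gamma(\bar\sigma a_ih^\pm)\;\mathcal K\Big[\prod_i\Gamma\big(\tfrac x{a_i}u^\pm\big)\,S^\tau_{N-1}(\hat a;u)\Big],$$

$$S_M^\tau(\tau/a;h)=\frac{\prod_i\Gamma(ba_i)}{\Gamma(\bar\sigma a_0h^\pm)\prod_{i<j}\Gamma\big(\frac\tau{a_ia_j}\big)}\;\mathcal K\Big[\Gamma\big(\tfrac{xa_0}\tau u^\pm\big)\,S^\tau_M(\tau/\hat a;u)\Big].$$

By induction, the first bracket is $B_{d-1}(\hat a)$ times the second. Balancing gives $\tau/(a_1a_2)=\tau^{d-1}a_0a_3$ and its permutations. Hence $B_{d-1}(\hat a)\prod_{i<j}\Gamma(a_ia_j)\Gamma\big(\frac\tau{a_ia_j}\big)=B_d(a)$, and the lemma follows. ∎

### A.3 A confining linear quiver

Write $[j]\in\{0,\dots,k-1\}$ for the residue of $j$ modulo $k$. Given $N_0,N_k\ge0$, put $D=N_0-N_k$. Define the intermediate ranks by

$$d_j=N_{j-1}-N_j,\qquad kd_j=D+k-j-[D-j],\qquad1\le j\le k.\tag{A.2}$$

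Thus $d_j=\lfloor D/k\rfloor+1$ for $j\le[D]$, and $d_j=\lfloor D/k\rfloor$ otherwise. The ranks are monotone in $j$, hence nonnegative. For a parameter $\gamma$ let

$$\beta_j=\gamma s^{1-j}t^{[D-j]},\qquad\bar\beta_j=\frac{x^2}{s\beta_j}=\frac{s^jt^{k-[D-j]}}\gamma,\qquad\bar\gamma=\frac{s^{k+2}}\gamma.$$

With $z_j$ now a list of length $N_j$, define

$$T_\gamma(z_0,z_k)=\int\prod_{j=1}^{k-1}d\mu_{N_j}(z_j)\,\Delta_{t^k}(z_j)\prod_{j=1}^k\Gamma(sz_{j-1}^\pm z_j^\pm)\,\Gamma(\beta_jz_{j-1}^\pm)\,\Gamma(\bar\beta_jz_j^\pm).$$

Call contours $C_0,\dots,C_k$ *adapted to $\gamma$* if $|\rho_j-\rho_{j-1}|<-\log s$ and $C_j$ encloses $\gamma s^{-j}$ and $ts^j/\gamma$. Such contours meet the conditions of section A.1 for all ranks at once.

**Lemma 2.** *For adapted contours, with $z_0$ on $C_0$ and $z_k$ on $C_k$,*

$$T_\gamma(z_0,z_k)=\kappa_D\,\Delta_t(z_0)\,\Delta_t(z_k)\,\Gamma(s^kz_0^\pm z_k^\pm)\,\Gamma(\gamma z_0^\pm)\,\Gamma(\bar\gamma z_k^\pm),\qquad\kappa_D=\prod_{i=1}^{[D]}\frac1{\Gamma(t^i)}.$$

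For $\ell=1$, the case $N_k=0$ corresponds to the confining quiver of [5], and the case $N_0=N_k$ to an iterated braid relation for Rains's interpolation kernel [23]. Allowing both end ranks to vary makes a short induction possible.

*Proof.* For $k=1$ we have $\Delta_t=1$ and there is nothing to prove. For $k\ge2$ we use induction on $N_0+N_k$. If both vanish, both sides equal $1$. The statement is invariant under reversing the quiver, with $D\to-D$ and $\gamma\leftrightarrow\bar\gamma$. We may therefore assume $N_k\ge1$ and write $z_k=(z_k',w)$, with $w$ a single variable.

Put $l=[D]$ and $\lambda_j=\gamma s^{-j}t^l$. The quiver with end ranks $N_0$ and $N_k-1$ has data

$$N'_j=N_{j-1}-d_k-1\ \ (j\ge1),\qquad\beta'_1=\lambda_0,\qquad\beta'_{j+1}=\beta_j/s.$$

We reach it by applying Lemma 1, with $\tau=t^k$ and $\bar\sigma=s$, to $z_{k-1},z_{k-2},\dots,z_1$ in turn. When $z_j$ is reached, its list $h$ is $(z_{j-1},z'_{j+1})$ and its four fundamentals are

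$$\bar\beta_j,\qquad\lambda_j,\qquad s^{k-j}w,\qquad s^{k-j}/w.\tag{A.3}$$

This is true for $j=k-1$, because $\lambda_{k-1}=\beta_k$. The dual rank is $N_j'$. For $j\le l$ the product of (A.3) is $\tau^2$ and $N_j-N'_j=0$. For $j>l$ the product is $\tau$ and $N_j-N'_j=1$. So the balancing condition holds.

The new list $z'_j$ has fundamentals $\tau/\bar\beta_j=\beta'_{j+1}$, $\tau/\lambda_j$ and $s^{k+j}w^{\pm1}$. Since $w$ lies on $C_k$, the contour $C_j$ encloses these as well as (A.3), and we use it for $z'_j$. The mesons have fugacities $s$ times (A.3), and act as follows.

- On $z_{j-1}$, the meson $s\bar\beta_j$ cancels $\beta_j$. The other three are $\lambda_{j-1}$ and $s^{k-j+1}w^{\pm1}$. This gives (A.3) at the next node.
- On $z'_{j+1}$, the meson $s\bar\beta_j=\bar\beta'_{j+1}$ remains. If $j+1<k$, the other three cancel $\tau/\lambda_{j+1}$ and $s^{k+j+1}w^{\pm1}$. If $j+1=k$, they cancel $\bar\beta_k$ and leave $\Gamma(tw^\pm z_k'^\pm)$.

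After the last step, $z_0$ carries $\lambda_0=\beta'_1$ and $s^kw^{\pm1}$. The list $z'_1$ carries $\tau/\lambda_1=\bar\beta'_1$, and its pair $xw^{\pm1}$ cancels. We obtain

$$T_\gamma(z_0,z_k)=\Gamma(s^kw^\pm z_0^\pm)\,\Gamma(tw^\pm z_k'^\pm)\,\Gamma(\bar\beta_kw^\pm)\prod_{j=l+1}^{k-1}\frac{\Gamma(t^j)\,\Gamma(\bar\gamma t^{j-l-1}w^\pm)}{\Gamma(t^{j+1})\,\Gamma(\bar\gamma t^{j-l}w^\pm)}\;T_\gamma(z_0,z'_k),$$

where the product collects the factors $B_1$. Since $\bar\beta_k=\bar\gamma t^{k-1-l}$ and $1/\Gamma(t^k)=\Gamma(t)$, this telescopes to

$$T_\gamma(z_0,z_k)=\Gamma(t^{l+1})\,\frac{\Delta_t(z_k)}{\Delta_t(z'_k)}\,\Gamma(s^kw^\pm z_0^\pm)\,\Gamma(\bar\gamma w^\pm)\,T_\gamma(z_0,z_k').$$

Finally $\kappa_D=\Gamma(t^{l+1})\kappa_{D+1}$. For $l=k-1$ this uses $\prod_{i=1}^k\Gamma(t^i)=1$. ∎

### A.4 Proof of Theorem 1

Take $a$ and $h$ generic. Write $a=(\gamma,b)$, where $b$ has $2f+3$ entries. We use two quivers. The first has lists $z_j$, parameter $\gamma$, and end ranks $N_0=N$, $N_k=0$. The second has lists $y_j$, parameter $s^k\gamma$, and ranks

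$$M_j=H+jf-N+N_j.$$

These are the ranks (A.2) for the ends $M_0=H$ and $M_k=N'$. Since $H-N'\equiv N$ mod $k$, the second quiver has parameters $s^k\beta_j$ and the same constant $\kappa_N$. We set $y_0=h$.

*Contours.* Choose $1>\epsilon_0>\dots>\epsilon_k>0$. We prescribe the contours $C_j$ of $z_j$ and $C'_j$ of $y_j$ on finitely many rays.

- On the ray through $\gamma$, $C_j$ passes through $\gamma s^{-j-\epsilon_j}$ and $C_j'$ through $\gamma s^{k-1-j-\epsilon_j}$.
- On the ray through $b_c$, all contours pass through $b_c/s$.
- On the ray through $h_c$, all contours pass through $h_c$.

Extend the functions $\rho$ by multiplying these values by common bump functions, and make them odd. By genericity the supports can be taken disjoint. Then the $C_j$ are adapted to $\gamma$, the $C_j'$ are adapted to $s^k\gamma$, and $|\rho_j-\rho_j'|<-k\log s$. Moreover $C_j$ encloses $s^jb$ and $C'_j$ encloses $s^{k+2-j}/b$. These are all the conditions needed below.

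*Dualization.* By Lemma 2, replace $\Delta_t(z_0)\Gamma(\gamma z_0^\pm)$ in $S^t_N$ by $T_\gamma(z_0,\emptyset)/\kappa_N$. For $j=1,\dots,k$ in turn, apply (A.1) to $z_{j-1}$. At that stage $z_{j-1}$ has no tensor, and its parameters are

$$s^ky_{j-1}^{\pm1},\qquad sz_j^{\pm1},\qquad\beta_j,\qquad s^{j-1}b.\tag{A.4}$$

There are $2N_{j-1}+2M_j+4$ of them. Their product is $t$ raised to the power

$$kM_{j-1}+N_j+[N-j]+(j-1)(f+1)+(k+1)f+H-2N+2.$$

By (A.2) this exponent equals $(k+1)(M_j+1)$, so (A.1) applies. The dual list $y_j$ has length $M_j$ and parameters

$$sy_{j-1}^{\pm1},\qquad s^kz_j^{\pm1},\qquad \frac x{\beta_j}=\frac{x^2}{s\cdot s^k\beta_j},\qquad \frac{s^{k+2-j}}b.$$

The mesons joining $y_{j-1}$ to $z_j$ give $\Gamma(xy_{j-1}^\pm z_j^\pm)=1$. The others are as follows.

- On $z_j$, the factor $\Delta_t(z_j)$ cancels the tensor, $s\beta_j$ cancels $\bar\beta_j$, and $s^jb$ remains. This gives (A.4) at the next node.
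- On $y_{j-1}$ we get $\Delta_{t^k}(y_{j-1})$ and the fundamentals $s^k\beta_j$ and $s^{k+j-1}b$. For $j\ge2$ the latter cancel $s^{k+3-j}/b$ from the previous step. For $j=1$ they give $\Gamma(s^kbh^\pm)$.
- The neutral mesons are $\Gamma(t^{[N-j]}\gamma b)\prod_{c<d}\Gamma(t^{j-1}b_cb_d)$.

As $j$ runs from $1$ to $k$, both $[N-j]$ and $j-1$ run over $0,\dots,k-1$. Therefore

$$S_N^t(a;h)=\frac{\Gamma(s^kbh^\pm)}{\kappa_N\,\Delta_t(h)}\prod_{j=0}^{k-1}\prod_{c<d}\Gamma(t^ja_ca_d)\int d\mu_{N'}(y_k)\,\Gamma\big(\tfrac tby_k^\pm\big)\,T_{s^k\gamma}(h,y_k).$$

Lemma 2 gives

$$T_{s^k\gamma}(h,y_k)=\kappa_N\,\Delta_t(h)\,\Delta_t(y_k)\,\Gamma(s^kh^\pm y_k^\pm)\,\Gamma(s^k\gamma h^\pm)\,\Gamma\big(\tfrac t\gamma y_k^\pm\big).$$

Substituting this yields (2.5). ∎

## B Four-dimensional dualities

At $\ell=1$, Theorem 1 also proves the index identities for the Leigh–Strassler dualities [24], which are among those conjectured in [13]. Let $k=2n+1$. We use the duplication formula $\Gamma(z^2)=\prod_\eta\Gamma(\eta z)$, where $\eta$ runs over $\pm1,\pm x,\pm\sqrt p,\pm\sqrt q$. The indices are

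$$\mathcal I^{Sp}_N(a)=\int d\mu_N\,\Delta_t(z)\,\Gamma(tz^{\pm2})\,\Gamma(az^\pm),$$

$$\mathcal I^{SO}_{2N+\delta}(a)=2^{1-\delta}\,\Gamma(a)^\delta\int d\mu_N\,\Delta_t(z)\,\Gamma(z^{\pm2})\,\Gamma(az^\pm)\Big(\frac{\Gamma(tz^\pm)}{\Gamma(z^\pm)}\Big)^\delta,\qquad\delta=0,1.$$

**Theorem 6.** *In each of the cases*

- *$Sp$, with $2N_f\ge4$ fundamentals, $N_c+N_c'=kN_f-2$, $N_c,N_c'\ge0$ and $\prod a=x^{2N_f}t^{-2N_c-2}$,*
- *$SO$, with $N_f\ge3$ vectors, $N_c+N_c'=kN_f+4$, $N_c,N_c'\ge1$ and $\prod a=x^{N_f}t^{2-N_c}$,*

*we have*

$$\mathcal I_{N_c}(a)=\prod_{j=0}^{2n}\prod_{c<d}\Gamma(t^ja_ca_d)\;{\prod_j}'\prod_c\Gamma(t^ja_c^2)\;\,\mathcal I_{N_c'}(t/a).$$

*The primed product is over $0\le j\le2n$, with $j$ odd for $Sp$ and even for $SO$.*

*Proof.* Formulas (2.8) and (2.9) hold with $\Gamma(bz^\pm)$ and $\Gamma$ in place of $\phi_b$ and $g$.

For $Sp$, use the four strings $(\pm s,n)$ and $(\pm s\sqrt p,n)$. They give the eight fundamentals $\eta s$, whose total contribution is $\Gamma(tz^{\pm2})$. With $f=N_f-2$ and $H=4n$, the ranks and balancing condition of Theorem 1 are the stated ones. The singlets combine by duplication as in section 5.1.

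For $SO$, use the three strings $(-1,n+1)$ and $(\pm\sqrt p,n+1)$. They give the six fundamentals $\eta\ne1,x$. Produce the remaining factor $\Gamma(t^\delta z^\pm)$ as in section 4.1: by the string $(t^\delta,n+1-\delta)$ if $N_f$ is even, and by appending $t^\delta$ to $a$ if $N_f$ is odd. In both cases the ranks and balancing condition are the stated ones. The limit at $\pm1$ and the combination of the mesons are as in that section.

For odd $N_f$ there is one more constant, $\prod_{i=\delta}^{n+\delta}R(t^i)$, where $R(z)=\Gamma(z^2)/[\Gamma(z)\Gamma(xz)]$. We have $R(z)R(x/z)=1$, $R(\sqrt x)=1$ and $R(1)=\frac12$, so the constant is $2^{2\delta-1}$. It converts the factor $2^{1-\delta}$ into the magnetic one, for which $\delta'=1-\delta$. ∎

## References

[1] H. Kim and J. Park, *Aharony dualities for 3d theories with adjoint matter*, arXiv:1302.3645.

[2] O. Aharony, hep-th/9703215.

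[3] K. Nii, arXiv:1409.3230.

[4] C. Hwang and J. Park, arXiv:1506.03951.

[5] S. Benvenuti, R. Comi, S. Pasquetti and M. Sacchi, *Deconfinements, Kutasov–Schwimmer dualities and $D_p[SU(N)]$ theories*, arXiv:2407.11134.

[6] C. Hwang and S. Kim, arXiv:2407.11129.

[7] S. Kim and J. Lee, arXiv:2610.22054.

[8] K. Intriligator, hep-th/9505051.

[9] M.-x. Huang, G.-f. Ren and X. Wang, arXiv:2611.34487.

[10] A. P. Kels and M. Yamazaki, *Elliptic hypergeometric sum/integral transformations and supersymmetric lens index*, SIGMA 14 (2018) 013, arXiv:1704.03159.

[11] E. M. Rains, Ann. of Math. 171 (2010) 169, math/0309252.

[12] F. A. Dolan and H. Osborn, arXiv:0801.4947.

[13] V. P. Spiridonov and G. S. Vartanov, arXiv:0910.5944 and arXiv:1107.5788.

[14] A. P. Kels and M. Yamazaki, arXiv:2611.13803.

[15] A. Amariti and S. Rota, arXiv:2202.06885.

[16] F. Benini, T. Nishioka and M. Yamazaki, arXiv:1109.0283.

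[17] F. Benini, S. Benvenuti and S. Pasquetti, arXiv:1703.08460.

[18] S. Kim, arXiv:0903.4172; Y. Imamura and S. Yokoyama, arXiv:1101.0557.

[19] V. P. Spiridonov, arXiv:1609.00715.

[20] C. Hwang, H. Kim, K.-J. Park and J. Park, arXiv:1107.4942.

[21] O. Aharony, S. S. Razamat, N. Seiberg and B. Willett, arXiv:1307.0511.

[22] F. J. van de Bult, *An elliptic hypergeometric beta integral transformation*, arXiv:0912.3812.

[23] E. M. Rains, arXiv:1408.0305.

[24] R. G. Leigh and M. J. Strassler, hep-th/9505088.
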